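\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem*{theono}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\begin{abstract}
Gärtner constructed mild pro-$2$-groups of the form $G_S(\Q)$ with $n+1$ generators, $n$ relations and Zassenhaus invariant $3$. We show that over totally real fields every Zassenhaus invariant occurs for every $n$, and that the invariant $4$ occurs over $\Q$. For every odd $p$ we determine the pairs $(d,z)$ for which some $p$-class tower group is mild with $d$ generators and Zassenhaus invariant $z$: these are all pairs with $d,z\ge 2$ except $(2,2)$ and $(2,3)$.
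\end{abstract}

\keywords{Mild pro-$p$-groups, Zassenhaus filtration, restricted ramification, class field towers}
\title[Mild groups with arbitrary Zassenhaus invariant]{Arithmetical mild pro-$p$-groups with arbitrary Zassenhaus invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime number $p$. For a number field $k$ and a finite set $S$ of finite primes, let $k_S$ be the maximal pro-$p$-extension of $k$ which is unramified outside $S$ and in which the real places stay real, and put $G_S(k)=\Gal(k_S|k)$. As a rule, only the first terms of the defining relations of this group are accessible. J.\ Labute \cite{La} discovered that these terms can suffice: if they form a strongly free sequence, the group is called \emph{mild}, and it has cohomological dimension $2$. A.\ Schmidt \cite{Sc} used this to reach cohomological dimension $2$ over any number field, for odd $p$, by enlarging $S$. See \cite{FHL} for a recent refinement.

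These constructions rest on quadratic relations. The \emph{Zassenhaus invariant} $\z(G)$ is the least degree of a relation of $G$, or equivalently the length of the first non-vanishing Massey product on $H^1(G,\F_p)$. J.\ Gärtner asked whether mild groups $G_S(k)$ with $\z>2$ exist, and found the following family, \cite{G1}, Th.4.9.

\begin{theono}[Gärtner]
Let $p=2$, and let $l_1,\ldots,l_n\equiv 9\bmod 16$ be primes which are squares modulo one another. For $S=\{2,l_1,\ldots,l_n\}$ the group $G_S(\Q)$ is mild, has $n+1$ generators and $n$ relations, and satisfies $\z=3$.
\end{theono}

Assuming the Leopoldt conjecture, he also obtained a quotient with $3$ generators and $\z=3$ which is \emph{fabulous}, meaning that it is mild and all its open subgroups have finite abelianization. C.\ Maire \cite{Ma} computed tame mild examples with cubic relations. Recently D.\ Vogel \cite{Vo} proved, with the help of a computer, that many imaginary quadratic fields have a mild $p$-class tower group $G_\varnothing(k)$. There $p\in\{3,5,7\}$, the generator rank is $3$ or $4$, and again $\z=3$. Criteria for mildness are available in every degree \cite{G2,Ef}, but we know of no earlier arithmetical construction with a prescribed invariant $\z>3$. Our first result extends Gärtner's theorem to all invariants.

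\begin{theono}[Th.\ \ref{wild}]
Let $p=2$, $n\ge1$ and $z\ge2$. There are a totally real field $k$ of degree $<2nz$ with only one prime above $2$, and a set $S$ of at most $n+1$ primes containing it, such that $G_S(k)$ is mild with generator rank $n+1$, relation rank $n$ and Zassenhaus invariant $z$.
\end{theono}

For odd $p$ no ramification is needed, and the answer is complete.

\begin{theono}[Th.\ \ref{tower}]
Let $p$ be odd, $d\ge1$ and $z\ge2$. There is a number field whose $p$-class tower group is mild with generator rank $d$ and Zassenhaus invariant $z$ if and only if $d\ge3$, or $d=2$ and $z\ge4$.
\end{theono}

Thus every $z\ge 2$ is the Zassenhaus invariant of a mild group $G_S(k)$, for every $p$. We also obtain, unconditionally, fabulous groups with two generators for all odd $p$. In both theorems the base field varies. Over $\Q$ we go one step beyond Gärtner's theorem.

\begin{theono}[Th.\ \ref{four}]
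Let $p=2$ and $n\ge2$. For infinitely many sets $S=\{2,l_1,\ldots,l_n\}$ the group $G_S(\Q)$ is mild with generator rank $n+1$, relation rank $n$ and Zassenhaus invariant $4$.
\end{theono}

We do not obtain all invariants over $\Q$. This would settle a case of the minimal ramification problem which appears to be open, see Remark \ref{minram}. Nor do we treat fabulous groups for $p=2$.

The main tool is Theorem \ref{cover}. From a presentation of $G_S(k)$ it produces a cyclic extension $k'|k$ of degree $p$ together with a complete list of defining relations for $G_S(k')$. The idea of solving an embedding problem with a few tame primes, and then absorbing their ramification in a cyclic base change, is taken from M.\ Ozaki \cite{Oz} and F.\ Hajir, C.\ Maire and R.\ Ramakrishna \cite{HMR}, who used it to realize finite groups. To prove mildness we have to keep track of all relations of an infinite group. The formulas which do this are modelled on those for cyclic branched coverings of open books in topology.

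\section{Review of mild pro-$p$-groups and high terms}

Let $n\ge1$, and let $F$ be the free pro-$p$-group on $x_0,\ldots,x_n$. We embed it in $\F_p\langle\!\langle X_0,\ldots,X_n\rangle\!\rangle$ by $x_i\mapsto1+X_i$ and abbreviate
\[
X=X_0,\qquad Y=X_1.
\]
Subgroups are closed, $[f,g]=fgf^{-1}g^{-1}$, $H^i(G)=H^i(G,\F_p)$ and $h^i(G)=\dim H^i(G)$. Recall that a family generates a normal subgroup $R$ of $F$ normally if and only if it generates $R/R^p[R,F]$.

The \emph{Zassenhaus subgroup} $F_{(M)}$ consists of all $f$ such that $f-1$ has no terms of degree $<M$. For such $f$, let $\ini_Mf$ be the component of degree $M$ of $f-1$. If non-zero, it is the \emph{initial form} of $f$. It lies in the free restricted Lie algebra on the $X_i$. The map $\ini_M$ is a homomorphism, $F_{(M)}^p\subseteq F_{(pM)}$, and $\ini_{M+a}[f,g]=[\ini_Mf,\ini_ag]$. If $G=F/R$ with $1\ne R\subseteq F_{(2)}$, then $\z(G)$ is the largest $M$ with $R\subseteq F_{(M)}$.

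\begin{defi}\label{milddef}
Let $I$ be the augmentation ideal of $\F_p\langle X_0,\ldots,X_n\rangle$. Let $\rho_1,\ldots,\rho_m\in I^2$, $m\geq 1$, be homogeneous, let $\mc R$ be the ideal they generate and $\mc B$ the quotient algebra. The sequence is \emph{strongly free} if the classes of the $\rho_i$ form a basis of the left $\mc B$-module $\mc R/\mc RI$. A pro-$p$-group is \emph{mild} if it has a presentation whose relations have strongly free initial forms.
\end{defi}

For the equivalence with the definition by Hilbert series see \cite{Fo}, \S1. We order words of equal length lexicographically, with $X_0>X_1>\cdots>X_n$. The \emph{high term} $\hat g$ of a homogeneous polynomial $g\neq 0$ is the largest word occurring in it. The high term $\hat f$ of $f\in F$ is that of its initial form. Note that
\begin{equation}\label{comm}
\text{if $\hat f\hat g>\hat g\hat f$, then $[f,g]$ and $[g,f]$ have high term $\hat f\hat g$.}
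\end{equation}
A sequence of words is \emph{combinatorially free} if no member is a subword of another, and no non-empty proper suffix of a member is a prefix of a member. We use the following results.

\begin{theo}\label{anick}\quad
\begin{itemize}
\item[\rm(i)] {\rm(Anick \cite{An}, see also \cite{Fo}, \S2.)} Homogeneous polynomials with combinatorially free high terms form a strongly free sequence.
\item[\rm(ii)] {\rm(\cite{La}; \cite{G2}, Th.2.12.)} If $G$ is defined by $m$ relations with strongly free initial forms, then $h^2(G)=m$ and $G$ has cohomological dimension $2$.
\end{itemize}
\end{theo}

A \emph{prefix code} is a sequence of distinct words none of which is a prefix of another.

\begin{lemm}\label{code}
Let $N\ge1$. Let $w_1,\ldots,w_m$ be a prefix code of non-empty words which neither begin nor end with $X$ and do not contain $X^N$. If $c_1,\ldots,c_m\ge N$, the words $X^{c_i}w_i$ are combinatorially free.
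\end{lemm}
\begin{proof}
Suppose that the $j$-th word is a subword of the $i$-th, or begins with a non-empty suffix of it. As $w_i$ does not end with $X$, the block $X^{c_j}$ and the letter following it lie inside the $i$-th word. This block must then end where $X^{c_i}$ ends. So one of $w_i,w_j$ is a prefix of the other. Hence $i=j$, and the two words start at the same position.
\end{proof}

Let $\rho_1,\ldots,\rho_n$ be homogeneous of degree $M$, possibly zero. We define a derivation $D$ and a map $P$ by
\begin{equation}\label{DP}
DX=0,\qquad DX_i=[X_i,\rho_i]\quad(1\le i\le n),\qquad P(A)=(D+L_A)^p(1),
\end{equation}
where $L_A$ is left multiplication by $A$.

\begin{lemm}\label{high}
Let $1\le N<M$. Suppose that $\hat\rho_i=X^N\omega_i$, where $\omega_1\ge\cdots\ge\omega_n$ do not begin with $X$. For $c\geq 0$, $i\ge1$ and a word $w$ put
\[
\delta(X^cX_iw)=X^{c+N}\omega_iX_iw.
\]
Let $A,B$ be homogeneous of degree $M$, with high terms beginning with exactly $N$ letters $X$.
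\begin{itemize}
\item[\rm(i)] If $g$ is homogeneous and $\hat g=X^cX_iw$ with $c,i\ge1$, then $Dg$, $Dg+Ag$ and $Dg+[A,g]$ have high term $\delta(\hat g)$.
\item[\rm(ii)] $P(A)$ has high term $\delta^{p-1}(\hat A)$.
\item[\rm(iii)] If $\hat A>\hat B$, then $P(A+B)-P(A)-P(B)$ has high term $\delta^{p-2}(\hat A\hat B)$.
\end{itemize}
\end{lemm}
\begin{proof}
Every word of $g$ has the form $v=X^{c'}X_jw'$ with $j\ge1$. Now $Dv$ equals $-X^{c'}\rho_jX_jw'$ plus words beginning with $X^{c'}X_j$, so it has high term $\delta(v)$. The map $\delta$ is strictly increasing because $\omega_1\ge\cdots\ge\omega_n$. Hence $Dg$ has high term $\delta(\hat g)$. No word of $Ag$ or $gA$ begins with $X^{c+N}$, and (i) follows. As $P(A)=(D+L_A)^{p-1}A$, we get (ii).

Expanding the expression in (iii), we find all products of $p$ operators $D,L_A,L_B$ which involve both $L_A$ and $L_B$, applied to $1$. Such a term has the form $D^i(Ag)$ or $D^i(Bg)$ with $i\le p-2$. If $g\ne0$, its high term begins with exactly $(i+1)N$ letters $X$, by (i). The terms with $i=p-2$ add up to $D^{p-2}(AB+BA)$, which has the asserted high term.
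\end{proof}

\section{Relations in cyclic extensions of degree $p$}

\begin{defi}
A pair $(k,S)$ is \emph{admissible} if $k$ is totally real and one of the following holds:
\begin{itemize}
\item[(W)] $p=2$, $k$ has only one prime $\p$ above $2$, $S=\{\p\}$, and the decomposition group of $\p$ is all of $G_S(k)$;
\item[(U)] $p$ is odd and $S=\varnothing$.
\end{itemize}
We put $e(k)=0$ in case (W) and $e(k)=[k:\Q]$ in case (U). If $h^1(G_S(k))=n+1$, a presentation of $G_S(k)$ on $x_0,\ldots,x_n$ with exactly $n+e(k)$ relations, which may be redundant, is called \emph{full}.
\end{defi}

Throughout this section $(k,S)$ is admissible, $G=G_S(k)$ and $h^1(G)=n+1$. We keep the letter $S$ for the primes above $S$ in an extension. Every finite extension of $k$ inside $k_S$ gives an admissible pair. For a finite set $T$ of finite primes let
\[
V_T(k)=\{x\in k^\times : (x)\text{ is a $p$-th power, and }x\in k_v^{\times p}\text{ for }v\in T\}/k^{\times p},
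\]
and put $V=V_S(k)$.

A \emph{marked prime} is a finite prime $\q$ with $\Nm\q\equiv1\bmod p$, together with a prolongation to the maximal pro-$p$-extension of $k$, a generator $\tau$ of the local pro-$p$ inertia group and a Frobenius lift $\sigma$. Thus $\sigma\tau\sigma^{-1}=\tau^{\Nm\q}$. Take a local $\F_p$-valued character with value $1$ on $\tau$, and compose it with the norm residue symbol at $\q$. This gives a linear form $[\q]\in V^\vee$, independent of the character, whose kernel is $V_{S\cup\{\q\}}(k)$. Changing $\tau$ rescales $[\q]$ by any prescribed non-zero factor.

We need three standard facts. Let $Q=\{\q_j\}$ be a finite set of distinct marked primes, with elements $\tau_j,\sigma_j$.
\begin{itemize}
\item[(F1)] $\dim V=n+e(k)$. This is Shafarevich's formula, \cite{NSW}, Th.10.7.12.
\item[(F2)] Given $c_j\in\F_p$, there is $\chi\in H^1(G_{S\cup Q}(k))$ with $\chi(\tau_j)=c_j$ for all $j$ if and only if $\sum c_j[\q_j]=0$. This is the theorem of Gras and Munnier, cf.\ \cite{Gr}, Ch.V. It is dual to the exactness of $V\to\prod_{v\notin S}U_v/U_v^p\to C_k/C_k^p$, where $C_k$ is the idèle class group and $U_v=k_v^\times$ for real $v$.
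\item[(F3)] In any minimal presentation, $G_{S\cup Q}(k)$ is defined by the relations $[\tilde\sigma_j,\tilde\tau_j]\tilde\tau_j^{\,1-\Nm\q_j}$, formed with arbitrary preimages of $\sigma_j,\tau_j$, and at most $\dim V_{S\cup Q}(k)$ further relations. This is Koch's theorem, \cite{Ko}, Th.6.14, 11.3 and 11.4. In case (W) the reciprocity law allows us to omit the local relation at $\p$.
\end{itemize}
In particular $h^2(G)\le n+e(k)$. If the $[\q_j]$ span $V^\vee$, there are no further relations in (F3).

\begin{lemm}\label{cheb}
Let $g\in G$ and $\xi\in V^\vee$, and let $U$ be an open normal subgroup of $G$. Infinitely many primes of degree one have a marking with $[\q]=\xi$ and $\sigma\equiv g\bmod U$.
\end{lemm}
\begin{proof}
Let $K=k(\mu_p,\sqrt[p]{V})$. We have $K\cap k_S=k$. In case (W) this holds because $\p$ splits completely in $K$. In case (U) the group $\Gal(k(\mu_p)|k)$ acts on $\Gal(K|k(\mu_p))=\operatorname{Hom}(V,\mu_p)$ by a non-trivial character, so $\Gal(K|k)$ has no quotient of order $p$. By Chebotarev's theorem we can therefore prescribe $\sigma\bmod U$, and require that $\q$ split in $k(\mu_p)$ and that $[\q]$ have the same kernel as $\xi$. It remains to adjust $\tau$.
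\end{proof}

\begin{prop}\label{lift}
Let $G=F/R=\langle x_0,\ldots,x_n\mid s_1,\ldots,s_m\rangle$ be a full presentation. Let $R_1\subseteq R$ be normal in $F$, with $\mc A=R/R_1$ finite and elementary abelian. Let $M\geq 2$ and $y_1,\ldots,y_m\in F$. Assume for each $j$ that $s_j\in R_1$ or that $y_j$ acts trivially on $\mc A$. Then there are a set $Q=\{\q_1,\ldots,\q_m\}$ of marked primes and a homomorphism $f:G_{S\cup Q}(k)\to F/R_1$ lifting the projection to $G$, such that
\begin{itemize}
\item[\rm(i)] the $[\q_j]$ form a basis of $V^\vee$;
\item[\rm(ii)] $\sigma_j$ and $y_j$ have the same image in $F/RF_{(M)}$;
\item[\rm(iii)] $f(\tau_j)=s_jR_1$.
\end{itemize}
\end{prop}
\begin{proof}
Any lift to $F/R_1$ is surjective, since $R\subseteq F_{(2)}$. Let $L\subseteq k_S$ be the field cut out by the action of $G$ on $\mc A$. Put $\Delta=\Gal(L|k)$ and $\Lambda=\F_p[\Delta]$, and write $\mc A$ additively.

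By Lemma \ref{cheb} and (F1) there are marked primes $\mf r_1,\ldots,\mf r_m$, split completely in $L$, whose classes form a basis of $V^\vee$. Call their inertia generators $\tau_i'$. By (F2), the map $F\to G$ lifts to a minimal presentation of $G_{S\cup\{\mf r_i\}}(k)$. Preimages of the $\tau'_i$ lie in $R$, and preimages of the Frobenius elements act trivially on $\mc A$. So the relations in (F3) lie in $R_1$, and we obtain a lift $f_0:G_{S\cup\{\mf r_i\}}(k)\to F/R_1$.

The elements $f_0(\tau_i')$ generate the $\Lambda$-module $\mc A$, and so do the $s_j$. Every surjection $\Lambda^m\to\mc A$ is the direct sum of a projective cover and a zero map, so any two of them differ by an automorphism of $\Lambda^m$. Hence
\[
f_0(\tau_i')=\sum_j\lambda_{ij}s_j,\qquad(\lambda_{ij})\in\mathrm{GL}_m(\Lambda),\qquad\lambda_{ij}=\sum_{g\in\Delta}\lambda_{ijg}\,g.
\]
The forms $\xi_j=\sum_{i,g}\lambda_{ijg}[\mf r_i]$ are again a basis of $V^\vee$. If $s_j\in R_1$, we choose $\q_j$ with $[\q_j]=\xi_j$ and (ii), by Lemma \ref{cheb}.

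Now let $s_j\notin R_1$, so that the image of $y_j$ lies in $G_S(L)$. Fix lifts $\tilde g$ of the $g\in\Delta$, and let $\mf R_{i,g}$ be the prime of $L$ above $\mf r_i$ marked by $\tilde g^{-1}\tau_i'\tilde g$. Lemma \ref{cheb}, applied to $L$, gives a marked prime $\mf Q_j$ of degree one which satisfies (ii) and
\[
[\mf Q_j]=\sum_{i,g}\lambda_{ijg}[\mf R_{i,g}]\quad\text{in }V_S(L)^\vee.
\]
Let $\q_j$ be the prime of $k$ below it, with the same marking. Restriction to $V$ gives $[\q_j]=\xi_j$. We take all the primes $\mf r_i,\q_j$ distinct.

By (F2) there is a character $\eta_j$ over $L$ with $\eta_j(\tau_j)=1$ and $\eta_j(\tilde g^{-1}\tau'_i\tilde g)=-\lambda_{ijg}$, unramified outside $S$, $\mf Q_j$ and the $\mf R_{i,g}$. Let $c_j$ be an $\mc A$-valued cocycle of $G_{S\cup Q\cup\{\mf r_i\}}(k)$ representing the corestriction of $\eta_j s_j$. For $\gamma$ fixing $L$ we have
\[
c_j(\gamma)=\sum_{g\in\Delta}\eta_j(\tilde g^{-1}\gamma\tilde g)\,gs_j.
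\]
Thus $c_j(\tau_j)=s_j$, $c_j(\tau_{j'})=0$ for $j'\ne j$, and $c_j(\tau_i')=-\lambda_{ij}s_j$. The homomorphism $f=(\sum_jc_j)\cdot f_0$ is therefore unramified at the $\mf r_i$ and satisfies (iii).
\end{proof}

\begin{coro}\label{add}
Let $G=\langle x_0,\ldots,x_n\mid s_1,\ldots,s_m\rangle$ be a full presentation with all $s_j\in F_{(M)}$, $M\geq 2$, and let $y_1,\ldots,y_m\in F$. For a suitable set $Q$ of $m$ marked primes,
\[
G_{S\cup Q}(k)=\langle x_0,\ldots,x_n\mid[v_j,u_j]u_j^{1-\Nm\q_j},\ 1\le j\le m\rangle
\]
with $u_j\equiv s_j\bmod F_{(M+1)}$ and $v_j\equiv y_j\bmod F_{(M)}$.
\end{coro}
\begin{proof}
Apply Proposition \ref{lift} with $R_1=R^p[R,F]\subseteq F_{(M+1)}$, and lift $F\to F/R_1$ along $f$. By (F2) this is a minimal presentation of $G_{S\cup Q}(k)$, and (F3) gives the claim.
\end{proof}

To describe the relations over a cyclic extension we need some notation. Let $b\ge n$, and let $u_j,v_j\in F$ for $0\le j\le b$, where $u_0=1$ and $v_i\equiv x_i\bmod F_{(2)}$ for $i\le n$. Define an automorphism $\phi$ of $F$ by
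\[
\phi(v_i)=u_i^{-1}v_iu_i\qquad(0\le i\le n),
\]
and for $0\le j\le b$ and $g\in F$ put
\[
\phi_j(g)=u_j\phi(g)u_j^{-1},\qquad\partial_jg=\phi_j(g)g^{-1},\qquad\nu_j=u_j\phi(u_j)\cdots\phi^{p-1}(u_j).
\]

\begin{lemm}\label{forms}
Suppose that $u_1,\ldots,u_n$ and $u_j$ lie in $F_{(M)}$. Let $\rho_i=\ini_Mu_i$, and let $D,P$ be as in \eqref{DP}. Then, for $g\in F_{(l)}$,
\begin{align*}
\partial_jg&\in F_{(l+M)},&\ini_{l+M}\partial_jg&=(D+\ad\rho_j)(\ini_lg),\\
\nu_j&\in F_{(pM)},&\ini_{pM}\nu_j&=P(\rho_j).
\end{align*}
\end{lemm}
\begin{proof}
Extend $\phi$ to the power series ring, which is topologically generated by the $v_i-1$, $i\le n$. Since $\phi(v_i)-v_i\equiv[X_i,\rho_i]$ modulo terms of degree $>M+1$, the operator $\phi-1$ raises degrees by at least $M$ and induces $D$. So $\phi_j-1$ induces $D+\ad\rho_j$, and $\partial_jg-1=(\phi_j(g)-g)g^{-1}$ gives the first line. Let $\Phi$ be the linear operator $g\mapsto u_j\phi(g)$. Then $\Phi-1$ induces $D+L_{\rho_j}$, and $\nu_j-1=(\Phi^p-1)(1)=(\Phi-1)^p(1)$.
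\end{proof}

We can now prove the main result of this section. The relation $r$ in it is optional. If it is absent, everything referring to $r$, $r'$ or the index $*$ is to be omitted.

\begin{theo}\label{cover}
Let $G=\langle x_0,\ldots,x_n\mid s_1,\ldots,s_b,r\rangle$ be a full presentation with $b\ge n$, $s_j\in F_{(M)}$ and $r\notin F_{(M)}$. Let $1\le a<M$, and let $y_0,\ldots,y_b\in F$ with $y_i=x_i$ for $i\le n$. Assume for each $j\ge1$ that $y_j\in F_{(a)}$ or $s_j\in F_{(M+a)}$.

Then there are a cyclic extension $k'|k$ of degree $p$, an element $r'$ with the same initial form as $r$, and elements
\[
u_0=1,\qquad u_j\equiv s_j\bmod F_{(M+a)}\quad (j\ge 1),\qquad v_j\equiv y_j\bmod F_{(M)}\quad (j\ge 0),
\]
such that $(k',S)$ is admissible and $G_S(k')$ has a full presentation on $x_0,\ldots,x_n$ with the relations
\[
\nu_j\ \ (1\le j\le b),\qquad\partial_j^iv_j\ \ (n<j\le b,\ 1\le i<p),\qquad\partial_0^ir'\ \ (0\le i<p).
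\]
\end{theo}
\begin{proof}
\emph{The field.} Write $G=F/R$ and put
\[
R_1=R^p\,[R,RF_{(a)}]\,(R\cap F_{(M+a)}).
\]
We apply Proposition \ref{lift}, attaching $y_*=1$ to the relation $r$. It yields marked primes $\q_1,\ldots,\q_b,\q_*$ and a homomorphism $f$. Choose one more marked prime $\q_0$ with $[\q_0]=-\sum_{j=1}^b[\q_j]$ and $\sigma_0\equiv x_0$ in $F/RF_{(M)}$. Let $Q$ be the set of all these primes. By (F2),
\[
H^1(G_{S\cup Q}(k))=H^1(G)\oplus\F_p\chi,\qquad\chi(\tau_0)=\cdots=\chi(\tau_b)=1,\quad\chi(\tau_*)=0.
\]
Let $k'$ be the totally real field cut out by $\chi$. Multiplying $\sigma_j$ by a power of $\tau_j$, we arrange $\chi(\sigma_j)=0$ for $0\le j\le b$.

In case (W) we have $b=n$, and $r$ is absent. Admissibility of $(k',S)$ follows once we know that $H^1(G_{S\cup Q}(k))\to H^1(k_\p)$ is injective. This map is injective on $H^1(G)$. Suppose that $\chi'\in\chi+H^1(G)$ is trivial at $\p$. Let $\psi\in H^1(G)$ satisfy $\psi(x_0)=1$ and $\psi(x_i)=0$ for $i\ge1$. The local invariant of $\chi'\cup\psi$ is $\psi(\sigma_j)$ at $\q_j$ and zero at all other places. So it is non-zero exactly at $\q_0$, which contradicts the reciprocity law.

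\emph{Generators.} Let $\mc G$ be the quotient of $G_{S\cup Q}(k)$ by the normal subgroup generated by $\tau_0^p,\ldots,\tau_b^p$, and let $H\subseteq\mc G$ be the kernel of $\chi$. The map $f$ factors through $\mc G$, with $f(\tau_0)=1$. Since $k'|k$ is ramified at $\q_0,\ldots,\q_b$ and not at $\q_*$, the group $\Gal(k'_S|k)$ is obtained from $\mc G$ by imposing $\tau_*=1$. In $\mc G$ the elements $\sigma_j$ and $\tau_j$ commute for $0\le j\le b$.

The description of $H^1$ shows that $\tau_0,\sigma_0,\ldots,\sigma_n$ generate $\mc G$. So $H$ is generated by the conjugates of $\sigma_0,\ldots,\sigma_n$ under the powers of $\tau_0$. As $\tau_i\in H\tau_0$ commutes with $\sigma_i$, the element $\tau_0$ fixes the class of $\sigma_i$ in $H^{ab}$. Hence $\sigma_0,\ldots,\sigma_n$ generate $H$. Since $H$ maps onto $G$, the two groups have the same Frattini quotient. Therefore $F\to F/R_1$ lifts along $f$ to a surjection $\pi:F\to H$.

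Choose preimages $u_j,v_j,r'$ under $\pi$ of $\tau_j\tau_0^{-1},\sigma_j,\tau_*$, with $u_0=1$. Then
\[
u_j\equiv s_j,\quad r'\equiv r\pmod{R_1},\qquad v_j\equiv y_j\pmod{RF_{(M)}}.
\]
If $z<M$ is the degree of the initial form of $r$, then $R_1\subseteq F_{(z+1)}$, so $r'$ has the same initial form. Let $R_2$ be the normal closure of $r'$. The group $R_2(R\cap F_{(M)})$ generates $R$ modulo $R^p[R,F]$, hence equals $R$. Consequently
\[
R\subseteq R_2F_{(M)},\qquad R_1\subseteq R_2F_{(M+a)}.
\]
So the asserted congruences will hold after the $u_j$ and $v_j$ are changed by elements of $R_2$.

\emph{Relations.} Let $\mc F$ be free on $x_0,\ldots,x_n,t$. Map it onto $\mc G$ by $\pi$ and $t\mapsto\tau_0$, with kernel $\mc N$, and lift this map to a minimal presentation of $G_{S\cup Q}(k)$. By (F3), $\mc N$ is normally generated by the $\tilde\tau_j^p$ and $[\tilde\tau_j,\tilde\sigma_j]$ for $0\le j\le b$, and the local relation at $\q_*$. Modulo $\mc N^p[\mc N,\mc F]$ these elements depend only on the images of $\tilde\tau_j,\tilde\sigma_j$ in $\mc G$. The local relation at $\q_*$ follows from $\tau_*=1$. Thus
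\[
\Gal(k'_S|k)=\langle x_0,\ldots,x_n,t\mid r',\ (u_jt)^p,\ [u_jt,v_j]\quad(0\le j\le b)\rangle.
\]
This remains true after the change of $u_j,v_j$ just described, which we now make.

The relations $[u_it,v_i]$ for $i\le n$ say that $t$ acts on $F$ by $\phi$. Since $\phi$ is trivial on $F/F_{(2)}$, they define the pro-$p$-group $F\rtimes\Z_p$. In this group $(u_jt)^p=\nu_jt^p$ and $[u_jt,v_j]=\partial_jv_j$. Let $R'$ be the smallest $\phi$-stable normal subgroup of $F$ containing $r'$ and all $\nu_j$ and $\partial_jv_j$. We have $\phi_j^p(g)=\nu_j\phi^p(g)\nu_j^{-1}$, and $\phi_i(v_i)=v_i$ for $i\le n$. Hence $\phi^p$ and all $\phi_j^p$ act trivially on $F/[R',F]$. It follows that
\[
\Gal(k'_S|k)=(F/R')\rtimes\Z/p\Z,\qquad G_S(k')=F/R'.
\]

The $\F_p[\phi]$-module $W=R'/R'^p[R',F]$ is generated by $r'$, the $\nu_j$ with $j\geq 1$ and the $\partial_jv_j$ with $j>n$. Each $\partial_j$ acts on it as $\phi-1$, and $(\phi-1)^p=0$ on $W$. The class of $\nu_j$ is fixed by $\phi$, because $\phi(\nu_j)=u_j^{-1}\nu_j\phi^p(u_j)$. Finally,
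\[
(\phi-1)^{p-1}\partial_jv_j=(1+\phi+\cdots+\phi^{p-1})\partial_jv_j
\]
is the class of $\phi_j^p(v_j)v_j^{-1}\in[R',F]$, so it vanishes. The elements listed in the theorem therefore span $W$, and so generate $R'$ normally. They lie in $F_{(2)}$, and their number is $p(n+e(k))-(p-1)n=n+e(k')$.
\end{proof}

\section{Wild ramification over totally real fields}

In this section and the next, $p=2$. We first need a field to start from.

\begin{prop}\label{start}
Let $2^h\ge n$. There is a pair $(k,S)$ of type {\rm(W)} with $[k:\Q]=2^{h+1}$ such that $G_S(k)$ has a full presentation whose relations have high terms $XX_1,\ldots,XX_n$.
\end{prop}
\begin{proof}
Let $\zeta$ be a primitive $2^{h+2}$-th root of unity. The field $K=\Q(\zeta+\zeta^{-1})$ is the layer of degree $2^h$ of the cyclotomic $\Z_2$-extension $\Q_\infty=\Q_{\{2\}}$. The next layer is $K(\sqrt\varpi)$, where $\varpi=2+\zeta+\zeta^{-1}$ is a uniformizer at the unique prime $\p$ above $2$.

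The space $U_\p/U_\p^2$ has dimension $2^h+1$, and the Hilbert symbol $(\cdot,\varpi)_\p$ is non-trivial on it. So it contains $n+1$ independent classes on which the symbol is $-1$. Since every ray class contains primes, these classes are represented by totally positive generators $\alpha_0,\ldots,\alpha_n$ of distinct prime ideals. By the product formula these primes are inert in $K(\sqrt\varpi)$, hence in $\Q_\infty$.

Put $k=K(\sqrt{\alpha_0\cdots\alpha_n})$, and let $S$ be its set of primes above $2$. The inertia groups of $k_S|K$ above $(\alpha_j)$ have order $2$ and are conjugate in $\Gal(k_S|\Q_\infty)$. Let $\tau_j$ generate one of them. As $\Q_\infty$ has no totally real quadratic extension unramified outside $2$, the $\tau_j$ generate $\Gal(k_S|\Q_\infty)$. So $\Gal(k_S|K)$ is generated by $n+2$ elements, and its Frattini quotient belongs to the field
\[
K(\sqrt\varpi,\sqrt{\alpha_0},\ldots,\sqrt{\alpha_n}).
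\]
This field has local degree $2^{n+2}$ at $\p$. Hence $\p$ does not split in $k_S$, and $(k,S)$ is of type (W). We also see that $h^1(G_S(k))\ge n+1$.

The group $\Gal(k_S|k\Q_\infty)$ is generated by the $\tau_j\tau_0$, $1\le j\le n$, and is normal in $G_S(k)$ with quotient $\Z_2$. Send $x_j$ to $\tau_j\tau_0$, and $x_0$ to a lift of a generator of $\Z_2$. This is a minimal presentation of $G_S(k)$. It has relations $[x_0,x_j]g_j$ with $g_j\in\langle x_1,\ldots,x_n\rangle$, and $g_j\in F_{(2)}$ by minimality. Their high terms are the $XX_j$. They are independent modulo $F_{(3)}$, and $h^2(G_S(k))\le n$, so they define the group.
\end{proof}

\begin{theo}\label{wild}
Let $n\ge1$ and $z\ge2$. There are a totally real field $k$ of degree $<2nz$ with only one prime $\p$ above $2$, and a set $S\ni\p$ of at most $n+1$ finite primes, such that the pro-$2$-group $G_S(k)$ is mild with generator rank $n+1$, relation rank $n$ and Zassenhaus invariant $z$. If $z$ is a power of $2$, one can take $S=\{\p\}$.
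\end{theo}
\begin{proof}
Suppose that a pair of type (W) has a full presentation whose relations have high terms
\begin{equation}\label{XN}
X^NX_1^N,\ \ldots,\ X^NX_n^N.
\end{equation}
Apply Theorem \ref{cover} with $M=2N$, $a=1$ and $b=n$. Over the resulting quadratic extension the relations are $\nu_1,\ldots,\nu_n$. By Lemmas \ref{forms} and \ref{high}(ii), the high term of $\nu_j$ is $\delta(X^NX_j^N)=X^{2N}X_j^{2N}$.

Let $N$ be the power of $2$ with $2N\le z<4N$, and let $n\le2^h<2n$. Starting from Proposition \ref{start} and repeating this step, we reach a field $k$ of degree $2^{h+1}N<2nz$ for which the relations of $G_{\{\p\}}(k)$ have the high terms \eqref{XN}. If $z=2N$, we are done by Lemma \ref{code} and Theorem \ref{anick}.

Otherwise put $l=z-2N$, so that $1\le l<2N$. Let $w=Y$ if $l=1$, and $w=XY^{l-1}$ if $l\ge2$. In the second case $N\ge2$. By \eqref{comm}, $w$ is the high term of some $y\in F$. Apply Corollary \ref{add} with $M=2N$ and all $y_j=y$, and put $S=\{\p\}\cup Q$. The factors $u_j^{1-\Nm\q_j}$ lie in $F_{(4N)}\subseteq F_{(z+1)}$. By \eqref{comm}, the $n$ relations of $G_S(k)$ thus have the high terms $X^NX_j^Nw$, of length $z$. Lemma \ref{code} and Theorem \ref{anick} apply again.
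\end{proof}

\section{Zassenhaus invariant $4$ over the rationals}

Let $S=\{l_0,\ldots,l_n\}$, where $l_0=2$ and $l_1,\ldots,l_n\equiv1\bmod 8$ are squares modulo one another. We recall some results from \cite{G1}, Prop.3.4, Prop.4.6 and Th.4.7.

The group $G_S(\Q)$ has a minimal presentation on $x_0,\ldots,x_n$ with relations $r_j=[y_j,x_j]x_j^{1-l_j}$, $1\le j\le n$. Here $x_j$ and $y_j$ map to a generator of inertia and a Frobenius lift at a prime above $l_j$.

For $i<j$, the \emph{Rédei field} of $(l_i,l_j)$ is the Galois closure of $L(\sqrt\alpha)$, where $L=\Q(\sqrt{l_i})$, the norm of $\alpha\in L$ is $l_j$ times a square, and the discriminant of $L(\sqrt\alpha)|L$ has norm $l_j$. Its Galois group is dihedral of order $8$. The field attached to $(l_i,l_i)$ is the real quartic subfield of $\Q(\zeta_{l_i})$, or of $\Q(\zeta_{16})$ if $i=0$. The \emph{Rédei symbol} $[l_i,l_{i'},l_j]$, for indices not all equal, is symmetric in its entries. It equals $1$ if $l_j$ splits completely in the Rédei field of $(l_i,l_{i'})$. If all Rédei fields are totally real and all Rédei symbols are $1$, then $\z(G_S(\Q))\ge4$.

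\begin{theo}\label{four}
For each $n\ge2$ there are infinitely many sets $S=\{2,l_1,\ldots,l_n\}$ such that the pro-$2$-group $G_S(\Q)$ is mild with generator rank $n+1$, relation rank $n$ and Zassenhaus invariant $4$.
\end{theo}
\begin{proof}
Let $K=\Q(\zeta_{16})^+$, and let $\gamma\in\Gal(\overline\Q|\Q)$ restrict to a generator of $C=\Gal(K|\Q)$. We choose the $l_j$ successively. Let $\Omega_j$ be the compositum of the finitely many Galois extensions of $\Q$ of degree dividing $64$ which are unramified outside $\{2,l_1,\ldots,l_{j-1},\infty\}$. Take $l_1$ split completely in $\Omega_1$, and let $\tau$ lift a generator of tame inertia at $l_1$. For $j\ge2$ take a new prime $l_j$ whose Frobenius class in $\Omega_j$ is that of $[\gamma^2,\tau]$.

Then $l_j$ splits completely in every Galois subfield of $\Omega_j$ which is unramified at $l_1$, or whose group embeds in the dihedral group of order $8$. In particular $l_j\equiv1\bmod16$. Moreover $l_j$ splits completely in $\Q(\sqrt{-1},\sqrt[4]{l_i})$ and in the Rédei field of $(l_i,l_{i'})$, for $i,i'<j$. So $[l_j,l_j,l_i]=[l_i,l_{i'},l_j]=1$, and by symmetry all Rédei symbols are $1$.

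Let $L=K$, or $L=\Q(\sqrt{l_i})$ with $i<j$. A prime of $L$ above $l_j$ splits in all quadratic extensions of $L$ unramified outside $2\infty$. So it is a square in the ray class group modulo $8\infty$. As $L$ has odd class number, an odd power of this prime has a totally positive generator which is a square at all primes above $2$. For $L=\Q(\sqrt{l_i})$ this shows that the Rédei fields are totally real. Hence all $r_j$ lie in $F_{(4)}$. For $L=K$, let $\mf l_j$ be the prime belonging to $x_j$, and call such a generator $\alpha_j$.

We have $[y_j,x_j]\in F_{(4)}$, and the centralizer of $X_j$ is $\F_2[X_j]$. After multiplying $y_j$ by a power of $x_j$, we may therefore assume $y_j\in F_{(3)}$. Write
\[
\ini_3y_j=\sum_{i=1}^n\mu_{ij}[X,[X,X_i]]+(\text{Lie monomials containing $X$ at most once}).
\]
We claim that for each $j$ some $\mu_{ij}$ is non-zero. Granting this, let $i(j)$ be the least such $i$. Then $r_j$ has high term $X^2X_{i(j)}X_j$, and the theorem follows from Lemma \ref{code} and Theorem \ref{anick}.

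To prove the claim, consider $E_i=K(\sqrt{g\alpha_i}:g\in C)\subseteq\Q_S$. Its Galois group over $\Q$ is $\F_2[C]\rtimes C$, where $\sum c_gg$ multiplies $\sqrt{g\alpha_i}$ by $(-1)^{c_g}$. The generator $x_i$ maps to $1\in\F_2[C]$, and $x_{i'}$ acts trivially for $i'\neq 0,i$. The group $F_{(4)}$ is generated by fourth powers, squares of commutators and fourfold commutators, so it maps into $(\gamma-1)^3\F_2[C]$. Thus the image $\lambda_{ij}\in\F_2[C]$ of $y_j$ satisfies
\[
\lambda_{ij}\equiv\mu_{ij}(\gamma^2-1)\mod(\gamma-1)^3.
\]
For $j\ge2$ we have $E_1\subseteq\Omega_j$, so the choice of $l_j$ gives $\mu_{1j}=1$. Finally, quadratic reciprocity in $K$ yields
\[
\left(\frac{g\alpha_2}{\mf l_1}\right)=\left(\frac{\alpha_1}{g\mf l_2}\right)=\left(\frac{g^{-1}\alpha_1}{\mf l_2}\right).
\]
So $\lambda_{21}$ is the image of $\lambda_{12}$ under $g\mapsto g^{-1}$, and $\mu_{21}=\mu_{12}=1$.
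\end{proof}

\begin{rema}\label{minram}
Suppose that $\z(G_S(\Q))$ were unbounded on sets $S=\{2,l_1,\ldots,l_n\}$ with $n\ge1$. Killing $x_2,\ldots,x_n$, we see that it would be unbounded for $n=1$. Every finite $2$-group with two generators would then be a Galois group over $\Q$ with at most two ramified primes. This is a case of the conjecture of Boston and Markin \cite{BM}, and to our knowledge it is open.
\end{rema}

\section{Fabulous $p$-class tower groups}

From now on $p$ is odd. By the finiteness of class numbers, a mild group $G_\varnothing(k)$ is fabulous. We begin with a purely algebraic restriction.

\begin{prop}\label{necessary}
If a mild pro-$p$-group $G$ has finite abelianization, then $h^1(G)\ge3$, or $h^1(G)=2$ and $\z(G)\ge4$.
\end{prop}
\begin{proof}
A procyclic group does not have cohomological dimension $2$. So assume that $h^1(G)=2$ and $\z(G)\le3$. We use the notation of Definition \ref{milddef}, with $\deg\rho_1\le3$. Since $G^{ab}$ is finite, $m\ge2$. We extend scalars to $\overline\F_p$.

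We first show that, after a linear change of variables, $X^p$ is central modulo $\rho_1$. If $\deg\rho_1=2$, then $\rho_1$ is a multiple of $[X,Y]$ and this is clear. Let $\deg\rho_1=3$. For a linear form $\ell$, the bracket $[\ell,\rho_1]$ is an ordinary Lie polynomial of degree $4$. It therefore equals $q_\ell(\ad X,\ad Y)[X,Y]$ for a unique binary quadratic form $q_\ell$, depending linearly on $\ell$. For some $\ell\ne0$ the discriminant of $q_\ell$ vanishes. If $q_\ell=0$, then $\rho_1$ is a multiple of $\ell^3$, and we take $X=\ell$. Otherwise $q_\ell$ is the square of a linear form, which we take as $X$, and then $(\ad X)^3Y\in(\rho_1)$. In both cases $[X^p,Y]=(\ad X)^pY\in(\rho_1)$.

Now $X^p\rho_2\equiv\rho_2X^p$ modulo $\rho_1$, so in $\mc R/\mc RI$ we have $X^p\rho_2\in\mc B\rho_1$. Freeness gives $X^p\in\mc R$. The substitution $Y\mapsto0$ sends each $\rho_i$ to a scalar multiple of some $X^{p^t}$ with $t\ge1$. Hence $X^p\notin I\mc R+\mc RI$. So one coordinate of the class of $X^p$ in the free graded module $\mc R/\mc RI$ is a non-zero constant. But $X$ annihilates this class, since $X\cdot X^p=X^p\cdot X\in\mc RI$. Thus $X=0$ in $\mc B$, a contradiction.
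\end{proof}

Our construction starts from Ozaki's theorem \cite{Oz}, in the following form. It is the case $k_0=\Q$ of the main theorem of \cite{HMR}.

\begin{theo}[Ozaki; Hajir, Maire, Ramakrishna]\label{ozaki}
Every finite $p$-group is isomorphic to $G_\varnothing(k)$ for some totally real number field $k$.
\end{theo}

\begin{theo}\label{tower}
For $d\ge1$ and $z\ge2$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $d\ge3$, or $d=2$ and $z\ge4$.
\item[\rm(ii)] There are infinitely many totally real fields $k$ such that $G_\varnothing(k)$ is mild with generator rank $d$, relation rank $d-1+[k:\Q]$ and Zassenhaus invariant $z$.
\item[\rm(iii)] There is a fabulous pro-$p$-group with generator rank $d$ and Zassenhaus invariant $z$.
\end{itemize}
\end{theo}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{necessary}. Assume (i) and put $n=d-1$. We shall keep one relation in degree $z$, and push the others so deep that there is room to separate their high terms.

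\emph{Step 1: Words.} Define $c$ and $\eta$ by
\[
w_0=X^c\eta=\begin{cases}X\cdot X_n^{z-1},&\text{if }n\ge2,\\ X^2\cdot Y^{z-2},&\text{if }n=1.\end{cases}
\]
For $l\ge7$ let $\mc W_l$ be the set of words of length $l$ of the form $X^2YXYXYv$, where $v$ is a product of blocks $Y$ and $XY$. Its cardinality is non-decreasing in $l$ and at least $2^{(l-8)/2}$. Call a word \emph{good} if it consists of $X^3YXY^t$, $t\ge2$, followed by any number of words from the sets $\mc W_l$. By \eqref{comm}, the word $w_0$, the words in $\mc W_l$ and the good words are all high terms of elements of $F$.

Let $M\ge M_0=\max(8,z+1)$. We say that a totally real field $k\ne\Q$ has \emph{level} $M$ if $G_\varnothing(k)$ has a full presentation with relations $s_1,\ldots,s_b,r$ such that
\begin{itemize}
\item $\hat r=w_0$;
\item $s_1,\ldots,s_n\in F_{(2M)}$;
\item $s_{n+1},\ldots,s_b$ have the same high term, a good word of length $M$.
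\end{itemize}
Here $b=n+[k:\Q]-1>n$.

\emph{Step 2: A field of level $M_0$.} Choose $r$ with $\hat r=w_0$, and $s$ with a good high term of length $M_0$. Let $R$ be normally generated by $r$, $s$ and $F_{(2M_0)}$. By Theorem \ref{ozaki}, $F/R\cong G_\varnothing(k)$ with $k\neq\Q$ totally real. The space $R/R^p[R,F]$ has dimension at most $b+1$. It is spanned by the class of $r$, which is non-zero, and the image of the coset $sF_{(2M_0)}$. So there is a full presentation with all $s_j$ in this coset. Replacing $s_i$ by $s_is_b^{-1}$ for $i\le n$, we see that $k$ has level $M_0$.

\emph{Step 3: Raising the level.} Let $k$ have level $M$, and put $M'=2M-1$. Apply Theorem \ref{cover} with $a=M-1$ and any elements $y_j$, $j>n$, with $\hat y_j\in\mc W_{M-1}$. Then $u_0,\ldots,u_n\in F_{(M')}$. Lemma \ref{forms}, used with $M'$ in place of $M$, gives
\[
\nu_1,\ldots,\nu_n\in F_{(2M')},\qquad\partial_0^ir'\in F_{(M'+1)}\quad(i\ge1).
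\]
For $j>n$ we use the same lemma with $M$, where now $D=0$. It shows that $\partial_jv_j$ has the good high term $\hat s_j\hat y_j$ of length $M'$, while $\nu_j$ and the $\partial_j^iv_j$ with $i\ge2$ lie in $F_{(M'+1)}$.

Suppose that all the $y_j$, $j>n$, are equal. Multiply each relation other than $r'$, $\nu_1,\ldots,\nu_n$ and the $\partial_jv_j$ by $\partial_bv_b$. We see that $k'$ has level $M'$.

Each repetition doubles $M-1$ and multiplies the degree by $p$. So there are fields $k$ of arbitrarily large degree $e$, and of some level $M$, with
\[
\#\mc W_{M-1}\ge pe,\qquad e>n,\qquad\binom{e-1}{2}\ge n+(p-1)e.
\]

\emph{Step 4: Separating the relations.} To such a field apply Step 3 once more, now with pairwise distinct $\hat y_j$. We get a field $k'$ of degree $pe$. After renaming, its full presentation has relations $s_1,\ldots,s_b,r$, where $b=n+pe-1$ and $\hat r=w_0$. The relations $s_1,\ldots,s_{e-1}$ have initial forms $A_1,\ldots,A_{e-1}$ of degree $M'$, with good high terms
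\[
X^3\omega_1>X^3\omega_2>\cdots>X^3\omega_{e-1}.
\]
The remaining $n+(p-1)e$ relations $s_j$, $j\ge e$, lie in $F_{(M'+1)}$. Assign to them distinct pairs $(\alpha,\beta)$ with $1\le\alpha<\beta\le e-1$, and replace $s_j$ by $s_js_\alpha s_\beta$. Its initial form is then $A_\alpha+A_\beta$.

Apply Theorem \ref{cover} to this presentation, with $M'$ in place of $M$ and $a=1$. For $n<j\le b$ take elements $y_j$ with pairwise distinct high terms $X^2\eta_j\in\mc W_{M'-1}$. We obtain a field $k''$ and a full presentation of $G_\varnothing(k'')$. For $j\ge e$ replace the relation $\nu_j$ by $\nu_j\nu_\alpha^{-1}\nu_\beta^{-1}$.

The derivation $D$ now satisfies $DX_i=[X_i,A_i]$, and Lemma \ref{high} applies with $N=3$. All $\omega_j$ and $\eta_j$ begin with $X_1$, and $\eta$ begins with $X_n$. By Lemmas \ref{forms} and \ref{high}, the relations other than $r'$ have the following high terms, where $1\le i\le p-1$:
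\[
\begin{array}{lll}
\partial_0^ir':&X^{c+3i}\cdot\omega_1^{i-1}\omega_n\eta,&\\[2pt]
\partial_j^iv_j:&X^{2+3i}\cdot\omega_1^i\eta_j&(n<j\le b),\\[2pt]
\nu_j:&X^{3p}\cdot\omega_1^{p-1}\omega_j&(1\le j<e),\\[2pt]
\nu_j\nu_\alpha^{-1}\nu_\beta^{-1}:&X^{3(p-1)}\cdot\omega_1^{p-2}\omega_\alpha X^3\omega_\beta&(e\le j\le b).
\end{array}
\]

\emph{Step 5: Combinatorial freeness.} Each word in the table begins with $X^4$. The part after the dot, which we call its tail, neither begins nor ends with $X$ and does not contain $X^4$.

The words $\omega_j$, $\eta_j$, $\eta$ and $X^3$ form a prefix code. Indeed, the $\omega_j$ are distinct, have equal length and begin with $YXYY$. The $\eta_j$ are distinct, have equal length and begin with $YXYX$. The word $\eta$ begins with $X_n\ne Y$ if $n\ge2$, and with $YY$ if $n=1$, since then $z\ge4$.

Read the tails as sequences of these code words. A tail consists of at most $p-1$ words $\omega$ followed by $\eta$ or some $\eta_j$, or of $p$ words $\omega$, or of $p-1$ words $\omega$ followed by $X^3$ and one more $\omega$. These sequences are distinct, and none is an initial segment of another. So the tails form a prefix code, and the words in the table are combinatorially free by Lemma \ref{code}.

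It remains to add the high term $w_0$ of $r'$. It is shorter than the words in the table. None of its non-empty proper suffixes is a prefix of $w_0$ or of a word in the table. If $n\ge2$, every $X$ in the table is followed by $X$ or $Y$. If $n=1$, we use instead that every $XXY$ in the table is followed by $X$, and that no word ends with $X$. In either case no word in the table contains $w_0$ or ends with a non-empty prefix of $w_0$.

Thus the high terms of all $n+[k'':\Q]$ relations are combinatorially free, and the shortest has length $z$. Theorem \ref{anick} gives (ii).
\end{proof}

\end{document}
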